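\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bD}{\mathbf D}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\msc}{m_{\rm sc}}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
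\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\title{A Short Proof of Optimal Eigenvalue Rigidity\\ for Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of the normalized adjacency matrix of a random $d$-regular graph, with $d\ge3$ fixed, and let $\gamma_i$ be the quantiles of the Kesten--McKay law. Huang, McKenzie and Yau proved that, outside an event of probability $N^{-\omega_d+\oo(1)}$ with $\omega_d\ge1$,
\[
|\lambda_i-\gamma_i|\le N^{-2/3+\oo(1)}\min\{i,N-i+1\}^{-1/3},\qquad 2\le i\le N.
\]
We give a short proof of this theorem which assumes no earlier local law and no earlier bound on the extreme eigenvalues. It consists of three estimates for the resolvent of the non-backtracking walk. Each uses one resampling of the graph and the resolvent identity to at most second order.
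\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Fix $d\ge3$, put $q=d-1$, and let $\cG$ be uniformly distributed over the simple $d$-regular graphs on $N$ vertices, with $Nd$ even. This is the standard model of a random expander, and a basic test of how much random matrix behavior survives in a sparse system. We write $A$ for the adjacency matrix, and $\lambda_1=d/\sqrt q\ge\lambda_2\ge\dots\ge\lambda_N$ for the eigenvalues of $H=A/\sqrt q$. Their empirical distribution tends to the Kesten--McKay law \cite{Kes,McK}, whose density and quantiles are given by
\[
\varrho_d(x)=\Big(1+\frac1q-\frac{x^2}d\Big)^{-1}\frac{\sqrt{(4-x^2)_+}}{2\pi},
\qquad
\int_{\gamma_i}^2\varrho_d(x)\,\rd x=\frac{i-3/2}{N-1},\quad 2\le i\le N.
\]

Friedman \cite{Fri} showed that $\lambda_2$ and $-\lambda_N$ are at most $2+\oo(1)$ with high probability. Huang and Yau \cite{HY} located every nontrivial eigenvalue up to an error $N^{-c}$. Taking that work as input, Huang, McKenzie and Yau \cite{HMY} reached the optimal error. Our purpose is to prove their theorem directly.

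The probability of the exceptional event depends on how many cycles a small neighborhood can tolerate. Let $\cT$ be a finite connected simple graph with degrees at most $d$. Its \emph{excess} is $\#\text{edges}-\#\text{vertices}+1$. Attach infinite trees to $\cT$ so as to make it $d$-regular, and let $P(\cT,z)$ be the Green's function of the normalized adjacency operator of the resulting graph. We call an integer $\omega\ge1$ \emph{admissible} if there are $C_0>0$ and $\rho<1$ such that
\begin{equation}\label{e:adm}
|P_{xy}(\cT,z)|\le C_0\,\rho^{\dist(x,y)}\qquad\text{for all }x,y\in\cT,\ \Im z>0,
\end{equation}
whenever $\cT$ has excess at most $\omega$. Lemma~\ref{l:adm} shows that every $\omega$ with $2\omega-1<\sqrt{d-1}$ is admissible; in particular $\omega=1$ always is. The integer $\omega_d$ of \cite{HY,HMY} is admissible too, since \cite[Proposition 2.12]{HY} gives \eqref{e:adm} for it with $\rho=q^{-1/2}$. This deterministic fact serves only to match our exponent with theirs.

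\begin{theorem}[{\cite[Theorem 1.1]{HMY}}]\label{t:main}
Fix $d\ge3$, an admissible $\omega$, and $\fa>0$. For $N$ large enough, with probability at least $1-N^{-\omega+\fa}$,
\[
|\lambda_i-\gamma_i|\le N^{-2/3+\fa}\min\{i,N-i+1\}^{-1/3}\qquad\text{for all }2\le i\le N.
\]
\end{theorem}

In \cite{HMY} the quantiles are written with $i-1/2$ in place of $i-3/2$. We shift the index so that $\gamma_N$ is defined; such a shift does not affect the theorem.

As usual, rigidity comes from a local law. For $z=E+\ri\eta$ with $\eta>0$, let
\[
G=(H-z)^{-1},\qquad m=\frac1N\tr G,\qquad m_d=\int\frac{\varrho_d(x)\,\rd x}{x-z},\qquad m_*=m_d+\frac1{N(\lambda_1-z)}.
\]
Thus $m_*$ accounts for the trivial eigenvalue. Put $\kappa=||E|-2|$, $s=\sqrt{\kappa+\eta}$, and
\[
\bD=\{E+\ri\eta:\ |E|\le d,\ 0<\eta\le1/\fa,\ N\eta s\ge N^{\fa}\}.
\]

\begin{theorem}\label{t:local}
Fix $d\ge3$, an admissible $\omega$, and $\fa,\fc\in(0,1)$. For $N$ large enough, with probability at least $1-N^{-\omega+\fc}$, every $z\in\bD$ satisfies
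\begin{equation}\label{e:local}
|m-m_*|\le N^{\fc}\,\Theta_*,\qquad
\Theta_*:=\frac1{N\eta}\sqrt{\frac{\Im m_*}{s}}+\frac1{s(N\eta)^2}.
\end{equation}
\end{theorem}

Away from $\lambda_1$ we have $m_*=m_d+\OO(1/N)$ and $\Im m_*\asymp\Im m_d$. By \eqref{e:basic} below, Theorem~\ref{t:local} therefore contains \cite[Theorem 1.2]{HMY}.

\subsection{Proof ideas}

The proof in \cite{HMY} estimates high moments of a nonlinear equation for an average of vertex-deleted Green's functions. One resampling leaves errors that are too large, so the errors are resampled in turn, and the resulting terms are organized by a growing forest. The local law of \cite{HY} is needed throughout. We avoid both the iteration and this input.

\subsubsection{New Strategy}

We replace $G$ by the generating function $R$ of non-backtracking walks, a matrix indexed by half-edges. Write $\sigma h$ for the half-edge matched with $h$. On a tree the \emph{local entries} $R_{hh}$ and $R_{h,\sigma h}$ vanish. On $\cG$ they are typically small, and so are the entries between independent half-edges, by the Ward identity. Hence a switching, although it has norm of order one, changes the relevant entries of $R$ only at second order.

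The average of $R_{h,\sigma h}$ is exactly $m-m_d$ times a factor of size $s$. After one switching, $h$ is matched with an independent half-edge. So this average should be close to the average of \emph{all} entries of $R$, which is explicit because the constant vector is an eigenvector. This linear relation is our self-consistent equation. Its error is governed by the mean square $W$ of the local entries.

To bound $W$ we resample the boundary of a ball once. A local entry at the center becomes an average of many independent local entries, plus second order terms. Averaging reduces the variance, which gives a closed inequality for $W$.

\subsubsection{New Technical Ideas}

We never deduce a priori bounds for the switched graph from those for the original graph. The two form an exchangeable pair, so a bound that holds with overwhelming probability holds for both. The a priori bound is so weak that it survives a decrease of $\eta$ by a small power of $N$, and boundedly many scales suffice.

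To recover it at the new scale, we use that the Green's function at the center of a ball is an exact \emph{affine} function of the entries of $R$ on the boundary. A few large boundary entries are then harmless, since their coefficients are small.

\subsection{Related Work}

Theorem~\ref{t:main} also appears, with an iterative proof of the same kind, in the paper \cite{HMY2} on edge universality; see \cite{HYnotes} for an exposition. Bourgade and Huang \cite{BH} simplified the passage from loop equations to universality. Huang and Xu \cite{HX} extended the local law to random lifts, avoiding vertex deletion by means of the Woodbury formula. Bulk universality is proved in \cite{HHW,OAI}, and other proofs of Friedman's theorem are in \cite{Bor,CGTV}. As far as we know, every previous proof of Theorem~\ref{t:main} uses both \cite{HY} and iterated resampling. We do not recover the polylogarithmic scales of \cite{HY} or the microscopic loop equations of \cite{HMY2}.

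Several of our tools are borrowed. Local resampling is due to Bauerschmidt, Knowles and Yau \cite{BKY}, from whom we also take the bootstrap in large multiplicative steps. Resampling the boundary of a ball, the observation that all but a few new boundary edges decouple, and the restriction to tree-like graphs come from \cite{BHY,HY}. From \cite{HMY} we take the use of the operator norm to average an off-diagonal entry, and the treatment of the quadratic term as an error on $\bD$. The Woodbury expansion around the tree in \cite{HMY} is the closest precursor of Lemma~\ref{l:switch}. Non-backtracking walks are central to \cite{Fri,Bor}, and the threshold $2\omega-1<\sqrt{d-1}$ goes back to \cite{Fri}. Formula \eqref{e:RG} is a resolvent form of the Ihara--Bass identity \cite{Bass}; compare \cite{Ana}. Concentration by exchangeable pairs is developed in \cite{Cha}.

\subsection{Outline of the Paper}

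Section~\ref{s:pre} introduces $R$ and the resampling. Section~\ref{s:main} states the three estimates and derives the theorems from them. Section~\ref{s:exp} contains two deterministic expansions. The three estimates are proved in Sections~\ref{s:err} and~\ref{s:sce}.

\subsection{Notation}

We fix $d$, $\omega$ and $\rho$, and may assume $\rho\ge q^{-1/2}$. The exponents $C,C_1,C_2,\dots$ depend only on these three numbers. Since $\bD$ grows as $\fa$ decreases, we may take $\fa$ small in terms of them. We then take $\eps>0$ small in terms of all of these and $\fc$, and set
\[
K=N^\eps,\qquad \ell=\min\{n\in\mathbb N:\rho^n\le K^{-3}\},\qquad \bar\mu=dq^\ell,\qquad L=(\omega+1)(2\ell+1).
\]
Constants in $\lesssim$, $\asymp$ and $\OO(\cdot)$ may depend on any fixed parameter, but not on $N$ or $z$. We write $X\preceq Y$ if $X\lesssim K^CY$. Thus $K^6\le\bar\mu\preceq1$ and $d^L\preceq1$.

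A quantity is \emph{negligible} if it is $\OO(N^{-D})$ for every $D$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Such hypotheses and conclusions are always uniform in $z$ and in the other deterministic parameters, so we may intersect polynomially many of these events. All random variables that we integrate are bounded by a power of $N$, so negligible events contribute negligibly. Finally, $\|\cdot\|$ is the Euclidean or operator norm, and $e_x$ is a coordinate vector.

\section{Preliminaries}\label{s:pre}

\subsection{Green's Functions and Non-backtracking Walks}

Let $\msc$ be the root of $\msc^2+z\msc+1=0$ in the upper half plane, and put $u=-\msc/\sqrt q$. Then $\sqrt q\,z=qu+1/u$, and
\begin{equation}\label{e:u}
H-z=\frac{1-uA+qu^2}{\msc},\qquad m_d=\frac{\msc}{1-u^2},\qquad |u|\le \frac{\min\{1,1/\eta\}}{\sqrt q}.
\end{equation}
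Since $\varrho_d(x)\asymp\sqrt{4-x^2}$, the elementary bounds on $\msc$ in \cite[Lemma 6.2]{EY} give, on $\bD$,
\begin{equation}\label{e:basic}
|\msc|\asymp1,\qquad|1-\msc^2|\asymp s,\qquad
\Im m_d\asymp\begin{cases}s,&|E|\le2,\\ \eta/s,&|E|\ge2.\end{cases}
\end{equation}
On $\bD$ we also have $1/(N\eta)\le N^{-\fa}s$, and hence $1/N\lesssim\eta\lesssim\Im m_*\lesssim s\lesssim1$. The Ward identity reads $\|Ge_x\|^2=\Im G_{xx}/\eta$. We set $\Gamma=\max_x\Im G_{xx}$. By the spectral theorem, $\Im G_{xx}\gtrsim\eta$ on $\bD$, and $\eta\Im G_{xx}$ is nondecreasing in $\eta$.

In a finite or infinite $d$-regular graph, let $A_n$ count the non-backtracking walks with $n$ edges between two vertices. We have $A_2=A^2-d$ and $A_{n+1}=AA_n-qA_{n-1}$ for $n\ge2$. Together with \eqref{e:u}, this gives
\begin{equation}\label{e:walk}
G=m_d\sum_{n\ge0}u^nA_n\qquad\text{for }\eta>\sqrt q.
\end{equation}
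A non-backtracking walk that enters an attached tree never returns. So for $x,y\in\cT$, the series \eqref{e:walk} for $P_{xy}(\cT,z)$ involves only walks in $\cT$.

\begin{lemma}\label{l:adm}
Every integer $\omega\ge1$ with $2\omega-1<\sqrt q$ is admissible.
\end{lemma}
\begin{proof}
Fix a spanning tree of $\cT$; it omits at most $\omega$ edges. A non-backtracking walk from $x$ to $y$ is determined by the sequence of oriented omitted edges that it uses, and no term of this sequence is followed by its reverse. Hence at most $(2n+1)(2\omega-1)^n$ such walks have $n$ edges. The series for $P_{xy}$ thus converges for $|u|\le q^{-1/2}$, and by analyticity it equals $P_{xy}$ for all $\eta>0$. It starts at $n=\dist(x,y)$, and $|m_d|\le2$. So \eqref{e:adm} holds for any $\rho\in((2\omega-1)/\sqrt q,1)$.
\end{proof}

Give each vertex $d$ half-edges, $M=Nd$ in total, and let $v(h)$ be the vertex of the half-edge $h$. From now on a graph $\cG$ means a perfect matching $\sigma$ of the half-edges. Let $S$ be the permutation matrix of $\sigma$, let $V$ be the $M\times N$ matrix $V_{hx}=\one(v(h)=x)$, and let $T=VV^\top-1$. Then $V^\top V=d$, $V^\top SV=A$ and $T^{-1}=VV^\top/q-1$. The \emph{non-backtracking resolvent} is the symmetric matrix
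\begin{equation}\label{e:R}
R=\big((uT)^{-1}-S\big)^{-1},\qquad\text{so that}\qquad R=\sum_{n\ge0}u^{n+1}T(ST)^n\quad\text{for }\eta>\sqrt q.
\end{equation}
The $(h,k)$ entry of $T(ST)^n$ counts the non-backtracking walks with $n$ edges from $v(h)$ to $v(k)$ which neither begin with the half-edge $h$ nor end with the half-edge $k$; for $n=0$ we require $h\ne k$. Define
\[
\theta=m-m_*,\qquad r=\frac1M\sum_hR_{hh},\qquad t=\frac1M\sum_hR_{h,\sigma h},\qquad t_0=\frac{qu}{M(1-qu)}.
\]

\begin{lemma}\label{l:R}
The matrix $R$ exists for all $\eta>0$, and
\begin{equation}\label{e:RG}
-(1-u^2)R=u(1-uS)+q^{-1/2}(1-uS)VGV^\top(1-uS).
\end{equation}
Every row of $R$ has average $t_0$, and
\begin{equation}\label{e:traces}
r=-\frac{d-2}{d\sqrt q}\,(m-m_d),\qquad t-t_0=\frac{1-\msc^2}{d\,\msc}\,\theta+\frac1{M(1-u)}.
\end{equation}
On $\bD$ we have $|m_*-m_d|\asymp|t_0|$, $\|R\|\lesssim1/\eta$, and
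\begin{equation}\label{e:norms}
\max_{h,k}|R_{hk}|\lesssim1+\max_{x,y}|G_{xy}|,\qquad
\max_h\|Re_h\|^2\lesssim\frac\Gamma\eta,\qquad
\frac1M\sum_h\|Re_h\|^2\lesssim\frac{\Im m}\eta.
\end{equation}
\end{lemma}
\begin{proof}
Put $B=-u(1-uS)/(1-u^2)$. Then
\[
(uT)^{-1}-S=B^{-1}+\frac{VV^\top}{qu},\qquad qu+V^\top BV=\frac{\sqrt q\,u^2}{1-u^2}(H-z).
\]
The Woodbury formula $R=B-BV(qu+V^\top BV)^{-1}V^\top B$ is now \eqref{e:RG}. The norm bounds follow from \eqref{e:RG} and the Ward identity. The row averages follow from $T\one=q\one$ and $S\one=\one$.

Let $g=\tr(AG)/M=\sqrt q(1+zm)/d$. As $\tr S=0$, taking traces in \eqref{e:RG} gives
\[
-(1-u^2)r=u+\frac{(1+u^2)m-2ug}{\sqrt q},\qquad
-(1-u^2)t=-u^2+\frac{(1+u^2)g-2um}{\sqrt q}.
\]
Both right sides are affine in $m$. They vanish at $m=m_d$, where $g=um_d$. Computing the slopes from $\partial g/\partial m=(1+qu^2)/(du)$, we obtain the formula for $r$, and $t=(1-\msc^2)(m-m_d)/(d\,\msc)$. The remaining claims follow by substituting
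\[
m_*-m_d=\frac{\msc}{N(1-u)(1-qu)}.\qedhere
\]
\end{proof}

\subsection{Local Resampling}

Call a cycle \emph{short} if it has at most $L$ edges.

\begin{definition}
Let $\Omega$ be the set of matchings whose graph is simple, has no connected subgraph with at most $L$ edges and excess larger than $\omega$, and does not contain $(4d)^L$ vertex-disjoint short cycles.
\end{definition}

By the \emph{ball} around a vertex $o$ we mean the subgraph induced on the vertices within distance $\ell$ of $o$.

\begin{lemma}\label{l:Omega}
A uniform matching, conditioned to be simple, lies outside $\Omega$ with probability $\preceq N^{-\omega}$. For $\cG\in\Omega$, every ball has excess at most $\omega$, and the number of vertices within distance $3L$ of a short cycle is $\preceq1$. The balls around all other vertices are trees.
\end{lemma}
\begin{proof}
A uniform matching is simple with probability bounded below \cite{Bol}, so we may estimate the last two conditions without conditioning. A given simple graph with $e\le M/4$ edges is present with probability at most $d^{2e}(M/2)^{-e}=(2d/N)^e$.

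A connected graph of excess larger than $\omega$ contains one of excess $\omega+1$, which has $e$ edges and $e-\omega$ vertices for some $e$. Choosing a spanning tree and $\omega+1$ further edges, we see that there are at most $L4^LL^{2\omega+2}\preceq1$ isomorphism types with $e\le L$. Each appears with probability at most $(2d)^LN^{-\omega}$. Next, for $n=(4d)^L$, the expected number of families of $n$ disjoint cycles with lengths in $[3,L]$ is at most $(2(2d)^L)^n/n!\le(6\cdot2^{-L})^n$, which is negligible.

Let $\cG\in\Omega$. If a ball has $j$ edges outside a breadth-first spanning tree, then these edges and the paths joining them to the center form a connected graph of excess $j$ with at most $j(2\ell+1)$ edges. Taking $j=\omega+1$ and $j=1$ proves the claims about balls. Finally, every short cycle meets a maximal disjoint family of short cycles, and this family has at most $nL\preceq1$ vertices.
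\end{proof}

Each simple graph arises from the same number of matchings. It thus suffices to prove \eqref{e:local} w.o.p.\ under the uniform measure on $\Omega$. \emph{In all statements that hold w.o.p., and in all expectations, $\cG$ is uniform on $\Omega$.}

We resample a list of half-edges $l_1,\dots,l_\mu$ of one of two kinds.
\begin{itemize}
\item \emph{Single switching at $l$.} Here $\mu=1$, and $l_1=l$ is a given half-edge.
\item \emph{Resampling around $o$.} Let $\cT$ be the ball around a given vertex $o$. The list consists of the half-edges at vertices of $\cT$ that are matched outside $\cT$, in increasing order. Here $\mu\le\bar\mu$, with equality if $\cT$ is a tree.
\end{itemize}
Choose independent uniform half-edges $\bc=(c_1,\dots,c_\mu)$. Put $a_\al=\sigma l_\al$ and $b_\al=\sigma c_\al$, and let $J$ be the list of all $l_\al,a_\al,b_\al,c_\al$. If these $4\mu$ half-edges are distinct, define $\wt\cG$ by the replacements
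\[
\{l_\al,a_\al\},\ \{c_\al,b_\al\}\quad\longrightarrow\quad\{l_\al,c_\al\},\ \{a_\al,b_\al\},\qquad1\le\al\le\mu.
\]
The resampling is \emph{accepted} if moreover $\wt\cG\in\Omega$ and, for the second kind, the ball around $o$ is unchanged. Otherwise we reset $\wt\cG=\cG$. A tilde marks quantities computed in $\wt\cG$, and $\bE_\bc$ is the average over $\bc$ with $\cG$ fixed.

\begin{lemma}\label{l:exch}
For either kind of resampling and any function $F$,
\[
\bE[\one(\text{accepted})F(\cG,\wt\cG)]=\bE[\one(\text{accepted})F(\wt\cG,\cG)].
\]
Given any $\cG\in\Omega$, the probability of rejection is $\preceq1/N$; in particular it is at most $1/2$.
\end{lemma}
\begin{proof}
On accepted pairs, $(\cG,(c_\al))\mapsto(\wt\cG,(a_\al))$ is an involution. It preserves the list $(l_\al)$, and hence the weight $|\Omega|^{-1}M^{-\mu}$. This proves the identity.

For a single switching put $o=v(l)$. By Lemma~\ref{l:Omega}, outside an event of probability $\preceq1/N$, the vertices $v(c_\al)$ are at distance more than $3L$ from $o$, from each other, and from all short cycles. Then the half-edges in $J$ are distinct, and for the second kind the ball is unchanged. To see that $\wt\cG\in\Omega$, it suffices to show that a subgraph $\cH$ of $\wt\cG$ with at most $L$ edges and minimum degree at least two has no new edge.

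If it has one, that edge has an endpoint $x\in\{v(b_\al),v(c_\al)\}$. Delete the new edges from $\cH$, and let $\cH'$ be the component of $x$. Adding the old edge $\{c_\al,b_\al\}$ to $\cH'$ gives a connected subgraph of $\cG$ with at most $L$ edges, which must be a tree. So $\cH'$ is a tree, and it meets exactly one new edge, at $x$ only. Then $\cH$ has a vertex of degree one, a contradiction.
\end{proof}

\section{Main Results and Proof Outlines}\label{s:main}

\subsection{Main Estimates}

We measure the local entries by
\[
w_h=|R_{hh}|+|R_{h,\sigma h}|,\qquad W=\frac1M\sum_hw_h^2.
\]

\begin{definition}
A deterministic $\Psi\in[1/N,1]$ is a \emph{control parameter} at $z\in\bD$ if w.o.p.
\begin{equation}\label{e:control}
\max_{h,k}|R_{hk}|\le K,\qquad\max_h\frac1M\sum_k|R_{hk}|^2\le\Psi.
\end{equation}
\end{definition}

In the next three propositions, $z\in\bD$ and $\Psi$ is a control parameter at $z$. The first bounds $W$ in terms of $\theta$. The second improves the a priori bound. The third is the self-consistent equation, in the form of a range of values that $|\theta|$ avoids.

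\begin{proposition}\label{p:W}
There is $C_1\ge1$ such that, with $W_0=K^{-C_1}$, w.o.p.
\[
W\le2W_0\quad\Longrightarrow\quad W\le K^{C_1}(|\theta|^2+\Psi).
\]
\end{proposition}

\begin{proposition}\label{p:Gamma}
There is $C_2\ge1$ with the following property. Suppose that $\Psi\le K^{-C_2}$, and that w.o.p.\ $W\le K^{-C_2}$ and $\Im m\le\Lambda$, with $\Lambda$ deterministic. Then w.o.p.\ $\Gamma\lesssim\min\{1,K^{C_2}\Lambda\}$.
\end{proposition}

\begin{proposition}\label{p:theta}
There is $C_3\ge1$ with the following property. If a deterministic $\tau>0$ satisfies
\begin{equation}\label{e:tau}
\Delta:=\tau+\frac\Psi\tau+\frac\Psi{N\eta\tau^2}\le K^{-C_3}s,
\end{equation}
then the event $\{W\le W_0,\ \tau\le|\theta|\le2\tau\}$ has negligible probability.
\end{proposition}

\subsection{The Bootstrap}

Put $C_4=C_1+C_2+C_3+1$. The functions $\theta$, $W$, $\Gamma$ and $s$ are Lipschitz on $\bD$ with constant $\OO(N^4)$. We use grids of mesh $N^{-10}$ to pass from a single $z$ to all $z$ at once.

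\begin{lemma}\label{l:boot}
At every $z\in\bD$, the number $\Psi_0=K^{C_2+2}s/(N\eta)$ is a control parameter, and w.o.p.
\begin{equation}\label{e:weak}
|\theta|\le K^{-C_4}s,\qquad W\le K^{-C_1-C_2}.
\end{equation}
\end{lemma}
\begin{proof}
We first check \eqref{e:weak} at $\eta=1/\fa$. Take $\fa$ so small that $q\fa^2\le\min\{1/4,\rho^{C_4}\}$. The $n$-th term of \eqref{e:R} has entries at most $(q|u|)^{n+1}\le(\sqrt q\,\fa)^{n+1}$. If the ball around $v(h)$ is a tree, the terms with $n<\ell$ do not contribute to $w_h$. By Lemma~\ref{l:Omega},
\[
W\lesssim(q\fa^2)^\ell+K^C/N\lesssim K^{-3C_4}.
\]
Since $|\theta|\lesssim\sqrt W+1/N$ here by \eqref{e:traces}, we get \eqref{e:weak}.

Let $\bD_j=\bD\cap\{\eta\ge K^{-j/2}\}$. We show by induction that w.o.p.
\begin{equation}\label{e:ind}
\Gamma\lesssim\min\{1,K^{C_2}s\}\qquad\text{throughout }\bD_j.
\end{equation}
For $j=0$ this holds because $\Gamma\le1/\eta\le1\le s$. Assume it for $j$. As $\eta\Gamma$ is nondecreasing in $\eta$, we have $\Gamma\lesssim\min\{K^{1/2},K^{C_2+1}s\}$ on $\bD_{j+1}$. The Ward identity gives $|\partial_\eta G_{xy}|\le\Gamma/\eta$. Integrating from $1/\fa$, we get $|G_{xy}|\lesssim K^{1/2}\log N$ on $\bD_{j+1}$. By \eqref{e:norms}, $\Psi_0$ is a control parameter on $\bD_{j+1}$.

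Put $\tau=K^{-C_4}s$. Since $1/(N\eta)\le N^{-\fa}s$ and $\eps$ is small, we have $\Psi_0\le\tau^2\le K^{-C_2}$, and \eqref{e:tau} holds. Given $z\in\bD_{j+1}$, descend from $E+\ri/\fa$ to $z$ along a vertical grid. W.o.p.\ the conclusions of Propositions~\ref{p:W} and~\ref{p:theta} hold at every grid point. If \eqref{e:weak} holds at one point, then at the next one $|\theta|\le2\tau$ and $W\le W_0$ by continuity. The two propositions improve this to $|\theta|<\tau$ and $W\le2K^{C_1}\tau^2$, which imply \eqref{e:weak}.

So \eqref{e:weak} holds w.o.p.\ at $z$, and in particular $\Im m\lesssim s$. Proposition~\ref{p:Gamma} now gives \eqref{e:ind} for $j+1$. The number of steps is bounded, since $\bD_j=\bD$ for $j\ge2/\eps$.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:local}}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Fix $z\in\bD$, and suppose that $|\theta|\le\Theta$ w.o.p.\ for some deterministic $\Theta\le s$. Put $\Lambda=\Im m_*+\Theta$, so that $\eta\lesssim\Lambda\lesssim s$. By Lemma~\ref{l:boot}, Proposition~\ref{p:Gamma} and \eqref{e:norms}, $\Psi=K^{C_2+1}\Lambda/(N\eta)$ is a control parameter. With this $\Psi$, condition \eqref{e:tau} holds whenever
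\[
\tau_0:=\frac{K^{C_4+1}}{N\eta}\sqrt{\frac\Lambda s}\le\tau\le K^{-C_4}s.
\]
Apply Proposition~\ref{p:theta} to each $\tau=2^j\tau_0$ in this range. Together with \eqref{e:weak}, this shows that w.o.p.
\[
|\theta|\le\tau_0\le\Theta/K+K^{2C_4+3}\Theta_*.
\]
Since $N^{-2}\lesssim\Theta_*\lesssim1/(N\eta)\le N^{-\fa}s$, the right side is again at most $s$. We start from $\Theta=s$ and apply this bound $\lceil2/\eps\rceil$ times, obtaining $|\theta|\preceq\Theta_*$ w.o.p. A grid makes the estimate simultaneous in $z$. Lemma~\ref{l:Omega} completes the proof, as $\eps$ is small in terms of $\fc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
This deduction is standard. We work on the event of Theorem~\ref{t:local}, with $\fa$ small and $\fc=\fa/4$.

\emph{Extreme eigenvalues.} Let $2+N^{-2/3+2\fa}\le|E|\le d$ and $\eta=N^{\fa-1}/\sqrt\kappa$. Then $z\in\bD$ and $N\eta\Im m_d\lesssim N^{-\fa}$. Hence $\Im m_*\lesssim1/(N\eta)$, and \eqref{e:local} gives $N\eta|\theta|\lesssim N^{-\fa/4}$. It follows that
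\[
\sum_{i\ge2}\frac{\eta^2}{|\lambda_i-z|^2}=N\eta\Im(m_d+\theta)<1,
\]
so no $\lambda_i$ with $i\ge2$ equals $E$. Thus
\begin{equation}\label{e:edge}
\max_{i\ge2}|\lambda_i|\le2+N^{-2/3+2\fa}.
\end{equation}

\emph{Counting function.} We claim that $|m-m_d|\lesssim N^\fa/(N\eta)$ for all $|E|\le d$ and $0<\eta\le1$. On $\bD$ this follows from \eqref{e:local}. On the lower boundary of $\bD$, both $\eta\Im m$ and $\eta\Im m_d$ are $\OO(N^{\fa-1})$, and by monotonicity the same holds below it. There $|\partial_\eta(m-m_d)|\le(\Im m+\Im m_d)/\eta\lesssim N^{\fa-1}/\eta^2$, and integration proves the claim.

For real $x$ we have $-\arg(x-z)=\pi\one(x\le E)+\eta\Re\frac1{x-z}+\OO\big(\eta\Im\frac1{x-z}\big)$. Integrating against a probability measure $\nu$ on $[-\lambda_1,\lambda_1]$, with Stieltjes transform $m_\nu$, gives Pleijel's formula \cite{Ple}:
\[
\pi\nu((-\infty,E])=\Im\int_{-d}^zm_\nu(\zeta)\,\rd\zeta+\OO(\eta|m_\nu(z)|).
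\]
Apply it to the empirical measure and to $\varrho_d$, along the polygonal path $-d$, $-d+\ri$, $E+\ri$, $E+\ri/N$. On the first segment we also have $|m-m_d|\lesssim1$. By the claim, the two distribution functions differ by $\OO(N^{\fa-1}\log N)$, uniformly in $E$.

\emph{Individual eigenvalues.} Let $i\ge2$ and $n=\min\{i,N-i+1\}$, and let $\lambda_i'$ be the point of $[-2,2]$ nearest to $\lambda_i$. By the last step, the $\varrho_d$-mass between $\lambda_i'$ and $\gamma_i$ is $\OO(N^{2\fa-1})$. By concavity of $\sqrt{4-x^2}$, this mass is $\gtrsim|\lambda_i'-\gamma_i|(4-\gamma_i^2)^{1/2}\asymp|\lambda_i'-\gamma_i|(n/N)^{1/3}$. Moreover $\lambda_i'\ne\lambda_i$ forces $n\lesssim N^{2\fa}$, and in that case we use \eqref{e:edge}. Altogether $|\lambda_i-\gamma_i|\le N^{-2/3+3\fa}n^{-1/3}$ for large $N$. Replacing $\fa$ by $\fa/3$ finishes the proof.
\end{proof}

\section{Expansions of Green's Function Differences}\label{s:exp}

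\subsection{Decomposition at the Boundary of a Ball}

\begin{lemma}\label{l:ball}
Let $\cG\in\Omega$, and let $\cT$ be the ball around $o$, with boundary edges $\{l_\al,a_\al\}$. For $z\in\bD$,
\begin{equation}\label{e:ball}
|G_{oo}|\lesssim1+K^{-6}\sum_{\al,\beta}|R_{a_\al a_\beta}|,\qquad
\|Ge_o\|\lesssim\bar\mu+K^{-3}\sum_\al\|Re_{a_\al}\|.
\end{equation}
If $\cT$ is a tree, $v(h)=o$ and $k\in\{h,\sigma h\}$, then
\begin{equation}\label{e:tree}
R_{hk}=\sum_{\al,\beta}g_{\al\beta}R_{a_\al a_\beta},\qquad|g_{\al\beta}|\le q^{-\ell},
\end{equation}
where the coefficients depend only on $\cT$, $h$, $k$ and $z$.
\end{lemma}
\begin{proof}
Write $P=P(\cT,z)$ and $P_\al=P_{o,v(l_\al)}$, and suppose first that $\eta>\sqrt q$. In \eqref{e:walk}, the walks that stay in $\cT$ sum to $P$. Cut every other walk at its first exit from $\cT$, and, for the second identity below, also at its last return. By \eqref{e:R},
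\[
G_{oy}=P_{oy}\one(y\in\cT)+u\sum_\al P_\al\big((1+RS)V\big)_{a_\al y},\qquad
G_{oo}=P_{oo}+\frac u{m_d}\sum_{\al,\beta}P_\al P_\beta R_{a_\al a_\beta}.
\]
Both identities extend to $\eta>0$ by analyticity. Each $v(l_\al)$ is at distance $\ell$ from $o$, and $\cT$ has excess at most $\omega$. So \eqref{e:adm} gives $|P_{oy}|\lesssim1$ and $|P_\al|\lesssim K^{-3}$, which proves \eqref{e:ball}.

If $\cT$ is a tree, every walk counted by $R_{hk}$ leaves $\cT$. Cut it in the same two places. The first and last pieces are the unique paths in $\cT$ from $o$ to $v(l_\al)$ and from $v(l_\beta)$ to $v(k)$. Thus \eqref{e:tree} holds, with $g_{\al\beta}$ equal to $0$ or to $u^n$ for some $n\ge2\ell+1$. Again the identity extends by analyticity.
\end{proof}

\subsection{Switching Using the Resolvent Identity}

For the rest of the paper, $z\in\bD$ is fixed and $\Psi$ is a control parameter at $z$. For either kind of resampling, let $\cA$ be the event that it is accepted and that both $\cG$ and $\wt\cG$ satisfy \eqref{e:control}. By Lemma~\ref{l:exch}, $\cA$ differs from acceptance by an event of negligible probability, and
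\begin{equation}\label{e:exch}
\bE[\one_\cA F(\cG)]=\bE[\one_\cA F(\wt\cG)].
\end{equation}
Since $t_0$ is a row average, $|t_0|^2\le\Psi$. So Lemma~\ref{l:R} gives $|r|^2\lesssim|\theta|^2+\Psi$, and $|\theta|\lesssim K$ under \eqref{e:control}.

\begin{lemma}\label{l:switch}
Let $\xi=\wt S-S$ and $\Sigma_h=\sum_{j\in J}|R_{hj}|$. On $\cA$,
\begin{gather}
\wt R-R=\wt R\xi R=R(\xi+\xi\wt R\xi)R,\label{e:res}\\
|\wt R_{hk}-R_{hk}|\lesssim K\Sigma_h\Sigma_k,\label{e:second}\\
|\wt\theta-\theta|+|\wt W-W|\preceq\Psi.\label{e:slow}
\end{gather}
\end{lemma}
\begin{proof}
The first line is the resolvent identity. The matrix $\xi$ is supported on $J\times J$, and each nonzero row has two nonzero entries, $1$ and $-1$. So $\xi+\xi\wt R\xi$ is supported on $J\times J$ and has entries $\OO(K)$, which gives \eqref{e:second}. By \eqref{e:control}, $M^{-1}\sum_h\Sigma_h^2\le16\mu^2\Psi$. Hence $|\wt\theta-\theta|\asymp|\wt r-r|\preceq\Psi$. For $h\notin J$ the partner of $h$ is unchanged, so $|\wt w_h^2-w_h^2|\lesssim K^2(\Sigma_h^2+\Sigma_{\sigma h}^2)$. The half-edges in $J$ contribute $\OO(\mu K^2/N)\preceq\Psi$ to $\wt W-W$. This proves \eqref{e:slow}.
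\end{proof}

\section{Bounds on Error Terms}\label{s:err}

\subsection{Proof of Proposition \ref{p:W}}

For each half-edge $h$, resample around $o=v(h)$, and write $\cA_h$ for the corresponding event $\cA$. We first show that for every $\cG\in\Omega$,
\begin{equation}\label{e:contract}
\frac1M\sum_h\bE_\bc[\one_{\cA_h}\wt w_h^2]\le\frac{W+Y}8,\qquad Y:=K^C(|\theta|^2+W^2+\Psi).
\end{equation}
We may assume that $\cG$ satisfies \eqref{e:control}. By Lemma~\ref{l:Omega}, the $h$ whose ball is not a tree contribute $\preceq1/N$. So suppose that the ball is a tree; then $\mu=\bar\mu\ge K^6$. Write
\[
\sum_\al\Sigma_{c_\al}=U+U',\qquad U=\sum_\al w_{c_\al}.
\]
On $\cA_h$, apply \eqref{e:tree} to $\wt\cG$, in which $l_\al$ is matched with $c_\al$, and then use \eqref{e:second}. For $k\in\{h,\sigma h\}$ we get
\[
|\wt R_{hk}|=\Big|\sum_{\al,\beta}g_{\al\beta}\wt R_{c_\al c_\beta}\Big|
\lesssim\Big|\sum_\al g_{\al\al}R_{c_\al c_\al}\Big|+U'+\frac K\mu(U+U')^2.
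\]
We average the square of the right side over all $\bc$. The sum $U'$ has at most $4\mu^2$ terms $|R_{c_\al j}|\le K$, each with $j$ independent of $c_\al$. Hence $\bE_\bc[U'^2+U'^4]\preceq\Psi$. The other two sums have independent terms. Separating off their means, we find
\[
\bE_\bc\Big|\sum_\al g_{\al\al}R_{c_\al c_\al}\Big|^2\lesssim|r|^2+\frac W\mu,\qquad
\bE_\bc[U^4]\lesssim\mu K^2W+\mu^4W^2.
\]
Therefore $\bE_\bc[\one_{\cA_h}\wt w_h^2]\lesssim K^4W/\mu+K^C(|\theta|^2+W^2+\Psi)$. As $K^4/\mu\le K^{-2}$, this proves \eqref{e:contract} after increasing $C$.

Now let $F=W-Y$. By \eqref{e:slow}, there is a deterministic $\delta$ with $\Psi\le\delta\preceq\Psi$ such that $|\wt F-F|\le\delta$ on each $\cA_h$. Put $\pi_j=\bE[W\one(F\ge j\delta)]$. Acceptance has conditional probability at least $1/2$. So for $j\ge1$, up to negligible errors uniform in $j$, \eqref{e:exch} and \eqref{e:contract} give
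\begin{align*}
\pi_j&\le\frac2M\sum_h\bE[\one_{\cA_h}w_h^2\one(F\ge j\delta)]
=\frac2M\sum_h\bE[\one_{\cA_h}\wt w_h^2\one(\wt F\ge j\delta)]\\
&\le\frac14\bE[(W+Y)\one(F\ge(j-1)\delta)]\le\frac12\pi_{j-1}.
\end{align*}
In the last step we used that $F\ge0$ means $Y\le W$. Hence $\pi_j$ is negligible for $j=\lceil(\log N)^2\rceil$. Since $W\ge1/N$ when $F\ge j\delta$, we conclude that w.o.p.
\[
W\le Y+j\delta\preceq|\theta|^2+W^2+\Psi.
\]
If $W\le2K^{-C_1}$ with $C_1$ large, the term $W^2$ can be absorbed on the left. \qed

\subsection{Proof of Proposition \ref{p:Gamma}}

Choose $C_2$ such that $K^{C_2}\ge\bar\mu^{11}$, and let $n=\lceil\log N\rceil$. Fix a vertex $o$. We claim that w.o.p.\ all but at most $2n$ boundary edges $\{l_\al,a_\al\}$ of its ball satisfy
\begin{equation}\label{e:good}
\max_\beta|R_{a_\al a_\beta}|\le\bar\mu^{-2},\qquad
\|Re_{a_\al}\|\le\bar\mu\sqrt{\Lambda/\eta}+\bar\mu^{-1}\max_h\|Re_h\|.
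\end{equation}
Resample around $o$. Since acceptance has conditional probability at least $1/2$, by \eqref{e:exch} it suffices to show that the event that $\cA$ occurs and $\wt\cG$ violates the claim has negligible probability.

Fix $\cG$ satisfying \eqref{e:control}, $W\le K^{-C_2}$ and $\Im m\le\Lambda$. Call $\al$ \emph{good} if
\[
|R_{c_\al j}|\le\bar\mu^{-4}\quad\text{for all }j\in J,\qquad\text{and}\qquad\|Re_{c_\al}\|\le\bar\mu\sqrt{\Lambda/\eta}.
\]
Consider those conditions on $\al$ that involve only $c_1,\dots,c_\al$. Given $c_1,\dots,c_{\al-1}$, Markov's inequality and \eqref{e:norms} show that one of them fails with probability
\[
\lesssim\bar\mu^8W+\bar\mu^9\Psi+\bar\mu^{-2}\lesssim\bar\mu^{-2}.
\]
So this happens for $n$ different indices with probability at most $\bar\mu^n(\OO(\bar\mu^{-2}))^n$, which is negligible. The remaining conditions on $\al$ involve only $c_\al,\dots,c_\mu$, and we treat them by revealing $\bc$ in reverse order. Thus w.o.p.\ all but at most $2n$ indices are good.

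On $\cA$, a good index has $\|\xi Re_{c_\al}\|_1\le2\Sigma_{c_\al}\le8\bar\mu^{-3}$. From $\wt Re_{c_\al}=Re_{c_\al}+\wt R\xi Re_{c_\al}$ we obtain, for \emph{every} $\beta$,
\[
|\wt R_{c_\al c_\beta}|\le\bar\mu^{-4}+8K\bar\mu^{-3},\qquad
\|\wt Re_{c_\al}\|\le\bar\mu\sqrt{\Lambda/\eta}+8\bar\mu^{-3}\max_h\|\wt Re_h\|.
\]
The boundary edges of $\wt\cG$ are $\{l_\al,c_\al\}$. So these bounds imply \eqref{e:good} for $\wt\cG$, and the claim follows.

W.o.p.\ the claim holds for all $o$ at once, together with \eqref{e:control}. By symmetry of $R$, at most $4n^2$ of the entries $R_{a_\al a_\beta}$ exceed $\bar\mu^{-2}$, and these are at most $K$. Since $\Lambda\gtrsim\eta$, the bounds \eqref{e:ball} and \eqref{e:norms} give
\[
|G_{oo}|\lesssim1+K^{-6}(1+4n^2K)\lesssim1,\qquad
\|Ge_o\|\lesssim\bar\mu^2\sqrt{\Lambda/\eta}+K^{-3}(2n+1)\sqrt{\Gamma/\eta}.
\]
The first bound shows $\Gamma\lesssim1$. In the second, the maximum of the left side over $o$ is $\sqrt{\Gamma/\eta}$. Absorbing the last term yields $\Gamma\lesssim\bar\mu^4\Lambda\le K^{C_2}\Lambda$. \qed

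\section{Proof of the Self-consistent Equation}\label{s:sce}

It remains to prove Proposition~\ref{p:theta}. We use a single switching at a uniformly random half-edge $l$. Thus $l$ and $c$ are independent and uniform, $a=\sigma l$, $b=\sigma c$, and $\bE_{l,c}$ is the average with $\cG$ fixed. The exponents $C$ below depend neither on $C_3$ nor on the integer $p$. We choose $C_3$ large at the end; note that \eqref{e:tau} makes both $\tau$ and $\Psi/\tau$ of size $\OO(K^{-C_3})$.

\emph{Step 1: the test function.} Fix a smooth $\phi:\mathbb C\to[0,1]$ which equals $1$ for $1\le|\zeta|\le2$ and vanishes outside $1/2\le|\zeta|\le3$. For a fixed integer $p\ge2$, put
\[
f(\zeta)=\frac{\phi(\zeta/\tau)^p}\zeta,\qquad\varphi=\phi(\theta/\tau),\qquad\chi=\one(W\le W_0),\qquad
Z=\chi\,\one(|\theta|\le4\tau)\,(\varphi+K^{-1})^{p-1}.
\]
We have to bound $\bE[\chi\varphi^p]$. The derivatives of $f$, as a function on $\mathbb R^2$, satisfy
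\begin{equation}\label{e:der}
|\nabla^kf(\zeta)|\lesssim\tau^{-k-1}\phi(\zeta/\tau)^{p-k},\qquad0\le k\le p.
\end{equation}
In particular,
\begin{equation}\label{e:disc}
\chi|f(\zeta)|\lesssim Z/\tau,\qquad\chi|\nabla f(\zeta)|\lesssim Z/\tau^2\qquad\text{for }|\zeta-\theta|\le\tau/K.
\end{equation}
We write $\approx$ for equality up to $\OO(K^C\Delta\,\bE[Z]+NK^{-p})$. This covers negligible errors, so in estimating errors we may assume that $\cG$ satisfies \eqref{e:control} and the implication in Proposition~\ref{p:W}. With $X=\max_{j,k\in J}|R_{jk}|$, we then have
\begin{equation}\label{e:X}
\bE_{l,c}[X^2]\lesssim W+\Psi\preceq\tau^2+\Psi\qquad\text{whenever }Z\ne0.
\end{equation}

On $\cA$, the point $\wt\theta$ lies in the disc of \eqref{e:disc}, by \eqref{e:slow}. Moreover $\wt\chi f(\wt\theta)=\chi f(\wt\theta)$. Indeed, suppose that $f(\wt\theta)\ne0$ and that one of $\chi,\wt\chi$ equals $1$. Then $|\theta|\le4\tau$ and $W\le2W_0$ by \eqref{e:slow}. Proposition~\ref{p:W} gives $W\le W_0/2$, and so $\chi=\wt\chi=1$.

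\emph{Step 2: the switching.} We use \eqref{e:traces}, then $t=\bE_{l,c}[R_{la}]$ and the bound on the rejection probability, and then \eqref{e:exch}:
\begin{equation}\label{e:chain}
\begin{split}
\frac{1-\msc^2}{d\,\msc}\,\bE[\chi\varphi^p]
&\approx\bE[(t-t_0)\chi f(\theta)]
\approx\bE[\one_\cA(R_{la}-t_0)\chi f(\theta)]\\
&=\bE[\one_\cA(\wt R_{lc}-t_0)\wt\chi f(\wt\theta)]
\approx\bE[\one_\cA(R_{lc}-t_0)\chi f(\wt\theta)].
\end{split}
\end{equation}
The first two errors are $\preceq\bE[Z]/(N\tau)\le\Delta\bE[Z]$. For the last one, $|\wt R_{lc}-R_{lc}|\lesssim KX^2$ by \eqref{e:second}. By \eqref{e:disc} and \eqref{e:X}, this costs $\preceq(\tau+\Psi/\tau)\bE[Z]$.

\emph{Step 3: the change in $\theta$.} Let $c_d=d\sqrt q/(d-2)$ and $y_h=2c_d(R^2)_{h,\sigma h}/M$. On $\cA$, \eqref{e:traces} and \eqref{e:res} give
\[
\wt\theta-\theta=-\frac{c_d}M\tr\big((\xi+\xi\wt R\xi)R^2\big)=y_l+y_c+\cE,\qquad
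\cE=-\frac{c_d}M\big(2(R^2)_{lc}+2(R^2)_{ab}+\tr(\xi\wt R\xi R^2)\big).
\]
By \eqref{e:control} and the Cauchy--Schwarz inequality, all entries of $R^2/M$ are at most $\Psi$. So $|y_h|\lesssim\Psi$. By \eqref{e:second}, the entries of $\wt R$ on $J\times J$ are $\OO(K^2X)$, so the trace term in $\cE$ is $\preceq\Psi X$. Each of the other two terms has mean square of order
\[
\frac1{M^4}\sum_h\|R^2e_h\|^2\le\frac{\|R\|^2}{M^2}\,\Psi\lesssim\frac\Psi{(N\eta)^2}.
\]
Since $\bE_{l,c}|R_{lc}-t_0|^2\le\Psi$ and $\Psi\le\tau\le1$, we find for $Z\ne0$ that
\[
\bE_{l,c}\big[\one_\cA|R_{lc}-t_0||\cE|\big]\preceq\sqrt\Psi\Big(\frac{\sqrt\Psi}{N\eta}+\Psi\sqrt{\tau^2+\Psi}\Big)\lesssim\frac\Psi{N\eta}+\Psi\tau\le\tau^2\Delta.
\]
By the gradient bound in \eqref{e:disc}, we may therefore replace $\wt\theta$ by $\theta+y_l+y_c$ in \eqref{e:chain}. We may then remove $\one_\cA$, at the same cost as in Step 2. This leaves
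\begin{equation}\label{e:last}
\frac{1-\msc^2}{d\,\msc}\,\bE[\chi\varphi^p]\approx\bE\big[\chi\,\bE_{l,c}[(R_{lc}-t_0)f(\theta+y_l+y_c)]\big].
\end{equation}

\emph{Step 4: averaging.} Since $Mt_0$ is an eigenvalue of $R$, any two functions $g,g'$ on the half-edges satisfy
\[
\big|\bE_{l,c}[(R_{lc}-t_0)g(l)g'(c)]\big|\le\frac{2\|R\|}M\|g\|_\infty\|g'\|_\infty\lesssim\frac{\|g\|_\infty\|g'\|_\infty}{N\eta}.
\]
Expand $f$ in \eqref{e:last} around $\theta$ to order $p-1$. The constant term has average zero, because $\bE_{l,c}[R_{lc}]=t_0$. Each monomial of degree $k$ in $y_l,y_c$ and their conjugates is a product $g(l)g'(c)$ with $\|g\|_\infty\|g'\|_\infty\lesssim\Psi^k$. By \eqref{e:der}, the terms of orders $1\le k<p$ contribute at most a constant times
\[
\chi\sum_{k=1}^{p-1}\frac{\varphi^{p-k}\Psi^k}{N\eta\,\tau^{k+1}}\lesssim\frac\Psi{N\eta\tau^2}\,Z\le\Delta Z.
\]
The remainder contributes $\OO(\tau^{-1}(\Psi/\tau)^p)=\OO(NK^{-p})$. So the right side of \eqref{e:last} is $\approx0$.

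Finally, $|1-\msc^2|\asymp s\gtrsim1/N$ and $\Delta\le K^{-C_3}s$. For $C_3$ large we have thus shown that
\[
\bE[\chi\varphi^p]\lesssim K^{-1}\bE[\chi(\varphi+K^{-1})^{p-1}]+N^2K^{-p}.
\]
Young's inequality gives $\bE[\chi\varphi^p]\lesssim N^{2-\eps p}$. On the event $\{W\le W_0,\ \tau\le|\theta|\le2\tau\}$ we have $\chi\varphi^p=1$, and $p$ is arbitrary. This proves Proposition~\ref{p:theta}. \qed

\end{document}
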